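# Subspace design codes by rank–nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goyal, Guruswami and Hsieh proved that the Alon–Edmonds–Luby construction preserves the subspace design property, and deduced the first explicit near-optimal subspace design codes over constant alphabets. We prove their theorem by a short induction on dimension whose only linear algebra is rank–nullity. It uses no local profiles, potential functions, dual spaces or quotients. The same induction, on a different graph, reduces the alphabet from $\mathbb F_q^{\mathrm{poly}(r,1/\varepsilon)\,q^{r^2}}$ to $\mathbb F_q^{\mathrm{poly}(r,1/\varepsilon)\log q}$.

## 1. Introduction

A *code* is an $\mathbb F_q$-linear subspace $C\subseteq(\mathbb F_q^s)^n$. Its rate is $\dim C/(sn)$, and all distances are relative. For a subspace $A\subseteq C$, put $A_i=\{x\in A:x_i=0\}$. We call $C$ an **$(r,\tau)$-design** if

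$$\mathbb E_{i\in[n]}\dim A_i\le\tau\dim A\qquad\text{for every subspace }A\subseteq C\text{ with }\dim A\le r.$$

Here $r\ge1$, and averages are uniform. Subcodes of an $(r,\tau)$-design are $(r,\tau)$-designs. Taking $\dim A=1$ shows that an $(r,\tau)$-design has distance at least $1-\tau$.

**Codes on graphs.** Let $G=(U,V,E)$ be a bipartite multigraph with left degree $d$ and right degree $D$, with the edges at each vertex ordered. For an edge labelling $x\in(\mathbb F_q^s)^E$ and a vertex $w$, let $x|_w$ be the tuple of labels at $w$. We regard a subspace $C\subseteq(\mathbb F_q^s)^E$ as a code over $\mathbb F_q^{sD}$ whose symbols are the $x|_v$ for *right* vertices $v\in V$. Thus $A_v=\{x\in A:x|_v=0\}$.

Take an outer code $C_{\rm out}\subseteq(\mathbb F_q^k)^U$ and an injective linear map $\mathrm{Enc}:\mathbb F_q^k\to(\mathbb F_q^s)^d$ with image $C_{\rm in}$. The **AEL code** [AEL] consists of the labellings given by $x|_u=\mathrm{Enc}(y_u)$ for all $u\in U$, as $y$ ranges over $C_{\rm out}$.

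We call $G$ a **$\lambda$-expander** if $d=D$ and its normalized biadjacency matrix has second singular value at most $\lambda$.

The first theorem below is the main theorem of Goyal, Guruswami and Hsieh. The second is their resulting construction.

**Theorem 1** ([GGH, Theorem 4.2]). *Let $\varepsilon,\delta>0$. Suppose that $C_{\rm out}$ has distance at least $\delta$, that $C_{\rm in}$ is an $(r,\tau)$-design, and that $G$ is a $\lambda$-expander with $\lambda<2\varepsilon q^{-r^2/2}\sqrt\delta$. Then the AEL code is an $(r,\tau+\varepsilon)$-design.*

The statement in [GGH] assumes the bound on $\lambda$ without the factor $2$, and has a separate parameter $\tau(r')$ for each $r'\le r$. It follows by applying Theorem 1 to each $r'$, since the condition on $\lambda$ only weakens as $r$ decreases.

**Theorem 2** ([GGH, Theorem 1.1]). *Fix a finite field $\mathbb F_q$, an integer $r\ge1$, and $R,\varepsilon\in(0,1)$. For every sufficiently large length there is an explicit $(r,R+\varepsilon)$-design of rate at least $R$ over $\mathbb F_q^t$, where $t=O(rq^{r^2}/\varepsilon^4)$.*

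*Explicit* means that a basis can be computed deterministically in time polynomial in the length. Passing to a subcode makes the rate equal to $R$, up to rounding.

### Previous work

Subspace designs were introduced by Guruswami and Xing [GX]. Guruswami and Kopparty [GK] constructed near-optimal ones over fields that grow with the length. Brakensiek, Chen, Dhar and Zhang [BCDZ] showed that random additive codes are near-optimal designs and asked for explicit ones over constant alphabets. This was answered in [GGH], building on the analyses of AEL codes in [JMST, JS].

The proof in [GGH] is the simplest earlier proof I know. It translates the design property into a statement about local profiles in a dual space, measured by a potential function. It then uses five auxiliary results:

- a formula for the potential of a quotient (their Lemma 3.2);
- closure of profiles under quotients (Lemma 3.4);
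- an equivalence between designs and nonnegative potential (Theorem 3.5);
- extraction of a profile with negative potential on every nonzero subspace (Lemma 3.6);
- transport of profiles along non-injective maps (Lemma 3.7).

The later quantum version in [JMS] also uses profiles and potentials. Recent algebraic-geometric constructions [CDG, Liu] have smaller alphabets, but do not reach $\tau=R+\varepsilon$ at a given rate $R$.

### What is new

Section 2 is a complete proof of Theorem 1 from the definitions. From [GGH] we keep the plan of finding a representative left vertex by a second-moment estimate and a count of subspaces. The new step is to split $A$ at that vertex into a kernel and an image. Induction handles the kernel, and the inner code handles the image. This makes all five auxiliary results, and the definitions behind them, unnecessary.

Section 3 deduces Theorem 2. It cites only the existence of explicit expanders, whereas [GGH] also import their inner and outer codes.

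Section 4 is not needed for either theorem. It uses the same induction to answer the question in [GGH] of whether the alphabet can be made smaller. For fixed $q$ and $\varepsilon$, the alphabet size drops from $\exp(\exp(O(r^2)))$ to $\exp(O(r^3))$. To my knowledge this is new.

**Theorem 3.** *Theorem 2 holds with $t=O\big(r\varepsilon^{-5}(r^2\log q+\log(1/\varepsilon))\big)$, for all sufficiently large lengths divisible by a constant that depends only on $q,r,\varepsilon$.*

## 2. Proof of the main theorem

For $u\in U$, write $v\sim u$ for the right endpoint of a uniformly random edge at $u$. Given a colouring of $V$, let $p$ be the distribution of the colour of a uniform $v\in V$, and let $p_u$ be that of $v\sim u$. Call $u$ **$\varepsilon$-typical** if the total variation distance

$$\|p_u-p\|=\tfrac12\sum_c|p_u(c)-p(c)|$$

is at most $\varepsilon$. In that case, any function of the colour with values in $[0,h]$ has means under $p$ and $p_u$ that differ by at most $\varepsilon h$.

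Call $G$ **$(M,\varepsilon,\delta)$-mixing** if, for every colouring of $V$ with at most $M$ colours, fewer than $\delta|U|$ left vertices fail to be $\varepsilon$-typical.

**Proposition 4.** *Let $G$ be $(q^{r^2},\varepsilon,\delta)$-mixing, and let $C\subseteq(\mathbb F_q^s)^E$ be a subspace such that*

- **(a)** *for every $u\in U$, the code $\{x|_u:x\in C\}\subseteq(\mathbb F_q^s)^d$ is an $(r,\tau)$-design;*
- **(b)** *every nonzero $x\in C$ has $x|_u\ne0$ for at least $\delta|U|$ vertices $u\in U$.*

*Then $C$ is an $(r,\tau+\varepsilon)$-design.*

*Proof.* We show that $\mathbb E_{v\in V}\dim A_v\le(\tau+\varepsilon)\dim A$ for all subspaces $A\subseteq C$ of dimension at most $r$, by induction on $\dim A$. The case $A=0$ is trivial, so let $A\ne0$.

Colour each $v\in V$ by the subspace $A_v$. Every subspace of $A$ is spanned by an $r$-tuple of vectors, so there are at most $|A|^r\le q^{r^2}$ colours. By mixing and (b), there is an $\varepsilon$-typical vertex $u$ at which the map $\pi:x\mapsto x|_u$ on $A$ is nonzero. Let $W$ be its kernel and $B$ its image. Rank–nullity for $\pi$ on $A_v$ gives

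$$\dim A_v=\dim W_v+\dim\pi(A_v).\tag{1}$$

Since $\dim W<\dim A$, induction gives

$$\mathbb E_{v\in V}\dim W_v\le(\tau+\varepsilon)\dim W.\tag{2}$$

If the $i$-th edge at $u$ ends at $v$, then every word of $A_v$ vanishes on that edge, so $\pi(A_v)\subseteq B_i$. Hence (a) gives

$$\mathbb E_{v\sim u}\dim\pi(A_v)\le\mathbb E_{i\in[d]}\dim B_i\le\tau\dim B.$$

The number $\dim\pi(A_v)$ depends only on the colour of $v$ and lies in $[0,\dim B]$. As $u$ is $\varepsilon$-typical,

$$\mathbb E_{v\in V}\dim\pi(A_v)\le(\tau+\varepsilon)\dim B.\tag{3}$$

Add (2) and (3), and use (1) and $\dim W+\dim B=\dim A$. ∎

**Lemma 5.** *A $\lambda$-expander is $(M,\varepsilon,\delta)$-mixing whenever $\lambda<2\varepsilon\sqrt{\delta/M}$.*

*Proof.* The singular value bound says that $\mathbb E_u(\mathbb E_{v\sim u}f(v)-\mathbb Ef)^2\le\lambda^2\operatorname{Var}f$ for every $f:V\to\mathbb R$. For the indicator of colour $c$, this gives $\mathbb E_u(p_u(c)-p(c))^2\le\lambda^2p(c)$. By Cauchy–Schwarz,

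$$\mathbb E_u\|p_u-p\|^2\le\frac M4\sum_c\mathbb E_u\big(p_u(c)-p(c)\big)^2\le\frac{M\lambda^2}4<\varepsilon^2\delta.$$

Now apply Markov's inequality. ∎

**Proof of Theorem 1.** The inner code gives (a), the outer code gives (b), and $G$ is $(q^{r^2},\varepsilon,\delta)$-mixing by Lemma 5. Apply Proposition 4. ∎

## 3. The explicit codes

It remains to supply the standard ingredients. We use the same expanders as [GGH].

**Fact A** (a consequence of Alon [Al]). *For each even $d\ge4$ and all sufficiently large $n$, one can construct in deterministic time $\mathrm{poly}(n)$ a $d$-regular graph on $n$ vertices whose nontrivial normalized eigenvalues have absolute value at most $2/\sqrt d$.*

The bipartite double cover of this graph is a $(2/\sqrt d)$-expander.

Random codes serve as inner codes, as in [BCDZ]. We include the union bound for completeness.

**Lemma 6.** *Let $0<\eta<\tau<1$ and $s\ge(r+3)/\eta$. For every $d\ge1$ there is an $(r,\tau)$-design in $(\mathbb F_q^s)^d$ of rate at least $\tau-\eta$.*

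*Proof.* Let $k=\lceil(\tau-\eta)sd\rceil$, and choose independent uniform linear maps $\phi_1,\dots,\phi_d:\mathbb F_q^k\to\mathbb F_q^s$.

Fix a subspace $B\subseteq\mathbb F_q^k$ of dimension $a$, where $1\le a\le r$. It has at most $q^{rj}$ subspaces of dimension $j$, and $\phi_i$ vanishes on each with probability $q^{-sj}$. So the sequence $(\dim(B\cap\ker\phi_i))_{i\in[d]}$ takes a given value $(j_1,\dots,j_d)$ with probability at most $q^{-(s-r)\sum_i j_i}$.

There are at most $(a+1)^d\le q^{ad}$ possible sequences and at most $q^{ak}$ choices of $B$. Also

$$k+d-(s-r)\tau d\le1+(1+r-\eta s)d\le-1.$$

Therefore the probability that some such $B$ has $\sum_i\dim(B\cap\ker\phi_i)>\tau d\dim B$ is at most

$$\sum_{a=1}^rq^{a(k+d-(s-r)\tau d)}\le\sum_{a=1}^rq^{-a}<1.$$

Fix maps for which no $B$ does. Since $\tau<1$, the map $(\phi_1,\dots,\phi_d)$ is injective, and its image is the required code. ∎

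One could now apply Theorem 1 with any explicit high-rate outer code of constant distance. To avoid citing one, we impose constraints at the right vertices too, as in the expander codes of [SS, Ze, RS].

**Proof of Theorem 2.** Assume $R+\varepsilon<1$, since otherwise the whole space works. Set

$$\eta=\varepsilon/4,\qquad s=\lceil(r+3)/\eta\rceil,\qquad d=2\lceil2q^{r^2}/\eta^3\rceil.$$

Fact A gives a $d$-regular $\lambda$-expander $G$ with $n$ vertices on each side and

$$\lambda\le\eta^{3/2}q^{-r^2/2}\le\eta/2.$$

By Lemma 5, $G$ is $(q^{r^2},\eta,\eta/2)$-mixing.

Lemma 6 gives two codes in $(\mathbb F_q^s)^d$: an $(r,R+3\eta)$-design $C_1$ of rate at least $R+2\eta$, and an $(r,1-\eta)$-design $C_2$ of rate at least $1-2\eta$. Both have distance at least $\eta$. Exhaustive search finds them in time independent of $n$. Define

$$C=\{x\in(\mathbb F_q^s)^E:\ x|_u\in C_1\text{ for all }u\in U,\quad x|_v\in C_2\text{ for all }v\in V\}.$$

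Gaussian elimination gives a basis of $C$. Counting linear constraints shows that its rate is at least $(R+2\eta)-2\eta=R$. Condition (a) holds with $\tau=R+3\eta$.

For (b), take a nonzero $x\in C$. Let $S\subseteq U$ and $T\subseteq V$ consist of the vertices $w$ with $x|_w\neq0$. Let $\alpha$ and $\beta$ be their densities, and put $m=\max(\alpha,\beta)>0$. Every edge with a nonzero label joins $S$ to $T$, and every vertex of $S\cup T$ meets at least $\eta d$ such edges. By the expander mixing lemma, the number $e(S,T)$ of edges between $S$ and $T$ satisfies

$$\eta m\le\frac{e(S,T)}{dn}\le\alpha\beta+\lambda\sqrt{\alpha\beta}\le(\alpha+\lambda)m.$$

Thus $\alpha\ge\eta-\lambda\ge\eta/2$, which is (b) with $\delta=\eta/2$.

By Proposition 4, $C$ is an $(r,R+\varepsilon)$-design. Its alphabet is $\mathbb F_q^{sd}$, and $sd=O(rq^{r^2}/\varepsilon^4)$. ∎

## 4. A by-product: a smaller alphabet

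For a given $s$, the alphabet depends only on the *right* degree of $G$. The left degree can be any constant, because Lemma 6 holds for every $d$ with the same $s$. Expander walks give mixing graphs whose right degree is only logarithmic in the number of colours. (General samplers were used in the AEL construction in [KMRS].)

We need the expander Chernoff bound of Gillman [Gi], in the form proved by Healy [He].

**Fact B.** *Let $H$ be a regular graph on $U$ whose nontrivial normalized eigenvalues have absolute value at most $1/2$. Let $u_1,\dots,u_D$ be a random walk on $H$ with a uniform start. For every $g:U\to[0,1]$ and $\gamma>0$,*

$$\Pr\Big[\Big|\frac1D\sum_{j=1}^Dg(u_j)-\mathbb Eg\Big|\ge\gamma\Big]\le2e^{-\gamma^2D/8}.$$

Let $H$ be a $16$-regular graph from Fact A on a set $U$ of size $n$. For positive integers $D$ and $b$, define $G_{D,b}$ as follows. Its right side $V$ consists of $b$ copies of each walk $(u_1,\dots,u_D)$ in $H$, and each copy has one edge to $u_j$ for each $j\in[D]$. The right degree is $D$, the left degree is $d=bD\,16^{D-1}$, and $|V|=b\,16^{D-1}n$. The copies serve only to make $d$ divisible by $b$.

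**Lemma 7.** *Let $0<\eta<1$, $\gamma=\eta^2/3$ and $D\ge8\gamma^{-2}\ln(2M/\gamma)$. Then $G_{D,b}$ is $(M,\eta,\eta)$-mixing.*

*Proof.* Fix a colouring $\kappa:V\to[M]$. For each colour $c$, let $g_c(u)=1$ if $p_u(c)>p(c)$, and $g_c(u)=0$ otherwise. Then

$$\|p_u-p\|=\sum_c\big(p_u(c)-p(c)\big)g_c(u)=\mathbb E_{v\sim u}\,g_{\kappa(v)}(u)-\mathbb E_{v\in V}\,g_{\kappa(v)}(u).$$

Average over $u$. A uniform edge can be sampled from either side, so, writing $(u_1,\dots,u_D)$ for the walk of $v$,

$$\mathbb E_u\|p_u-p\|=\mathbb E_{v\in V}\Big[\frac1D\sum_jg_{\kappa(v)}(u_j)-\mathbb Eg_{\kappa(v)}\Big]\le\mathbb E_{v\in V}\max_{c\in[M]}\Big|\frac1D\sum_jg_c(u_j)-\mathbb Eg_c\Big|.$$

The maximum is at most $1$. By Fact B and a union bound, it exceeds $\gamma$ with probability at most $2Me^{-\gamma^2D/8}\le\gamma$. Hence $\mathbb E_u\|p_u-p\|\le2\gamma<\eta^2$. Now apply Markov's inequality. ∎

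**Proof of Theorem 3.** Again assume $R+\varepsilon<1$, and put $\eta=\varepsilon/4$ and $s=\lceil(r+3)/\eta\rceil$. Apply Theorem 2 with $(1,1-2\eta,\eta)$ in place of $(r,R,\varepsilon)$. For all large $n$, this gives an explicit code $C_0\subseteq(\mathbb F_q^b)^n$ of rate at least $1-2\eta$ and distance at least $\eta$, where $b$ depends only on $q$ and $\eta$.

Let $G=G_{D,b}$, with the least $D$ allowed by Lemma 7 for $M=q^{r^2}$. Its left degree $d$ is a multiple of $b$ and is independent of $n$. The coordinatewise direct sum of $sd/b$ copies of $C_0$ is a code $C_0'\subseteq(\mathbb F_q^{sd})^U$ with the same rate and distance as $C_0$.

By Lemma 6 and exhaustive search, find an $(r,R+3\eta)$-design $C_1\subseteq(\mathbb F_q^s)^d$ of rate at least $R+2\eta$. Define

$$C=\{x\in(\mathbb F_q^s)^E:\ x|_u\in C_1\text{ for all }u\in U,\quad(x|_u)_{u\in U}\in C_0'\}.$$

As before, $C$ is explicit and has rate at least $R$. Conditions (a) and (b) hold by construction, with $\tau=R+3\eta$ and $\delta=\eta$. By Proposition 4, $C$ is an $(r,R+\varepsilon)$-design. Its length is $b\,16^{D-1}n$, and its alphabet is $\mathbb F_q^{sD}$ with

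$$sD=O\big(r\varepsilon^{-5}(r^2\log q+\log(1/\varepsilon))\big).\qquad∎$$
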